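# A short proof of the Chern–Simons and Wess–Zumino formulas for the Fu–Kane–Mele invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Gomi proved that the Fu–Kane–Mele sign of a "Quaternionic" vector bundle is given by a Chern–Simons invariant in dimension three and by a Wess–Zumino term in dimension two. We give a short proof of both theorems, in full generality and in every rank. In dimension three, one extension argument identifies the bundle with an explicit model, on which the invariant is computed directly. The two-dimensional formula is then a special case, because the Wess–Zumino term is the Chern–Simons invariant of a twisted double. The proof also extends to involutions with fixed surfaces, which answers a question of De Nittis and Gomi in dimension three.

## 1. Statements

Throughout, $X$ is a closed smooth manifold of dimension 2 or 3 with a smooth involution $\tau$. Except in Theorem C and Section 5, the fixed set $X^\tau$ is finite. We identify $SU(2)$ with the unit quaternions and $\mathbb R^3$ with the imaginary quaternions.

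**Bundles and signs.** A *Q-bundle* is a Hermitian vector bundle $E\to X$ of rank $2m$ with an antiunitary lift $\Theta:E_x\to E_{\tau x}$ of $\tau$ such that $\Theta^2=-1$. A *volume form* is a continuous unit section $\sigma$ of $\det E$ with $(\det\Theta)\,\sigma(x)=\sigma(\tau x)$.

If $p\in X^\tau$, then $E_p$ has orthonormal bases of the form $e_1,\Theta e_1,\dots,e_m,\Theta e_m$, called *Kramers bases*. Two of them differ by an element of $Sp(m)\subset SU(2m)$, so they have the same wedge product $c_p\in\det E_p$. Both $c_p$ and $\sigma(p)$ are unit vectors fixed by the antilinear map $\det\Theta$. Hence
$$c_p=\phi_\sigma(p)\,\sigma(p),\qquad \phi_\sigma(p)=\pm1 .$$
We call $\phi_\sigma$ the *sign function*. Up to an overall sign, its values are the Pfaffian signs of Fu, Kane and Mele [FKM].

**Model bundles.** Call a smooth map $\xi:X\to SU(2)$ *equivariant* if $\xi\circ\tau=\xi^{-1}$. Regard $SU(2)$ as the upper left block of $SU(2m)$, and let $Q$ be block diagonal with $m$ blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $Q\bar g=gQ$ for $g\in SU(2)$, the formula
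$$\Theta_\xi(x,v)=(\tau x,\ \xi(x)Q\bar v)$$
makes $E_\xi=X\times\mathbb C^{2m}$ a Q-bundle. The wedge product of the standard basis is a volume form. At a fixed point, $\xi(p)=\pm1\in SU(2)$, and multiplying the second standard basis vector by this sign gives a Kramers basis. So **the sign function of $E_\xi$ is $\xi|_{X^\tau}$.**

**The two invariants.** For a map $g$ into a unitary group, put
$$\Lambda(g)=-\frac1{24\pi^2}\operatorname{Tr}(g^{-1}dg)^3 .$$
Let $\Sigma$ be a closed oriented surface and $\xi:\Sigma\to SU(2)$ a smooth map. Extend it to $\tilde\xi:Y\to SU(2)$, where $Y$ is a compact oriented 3-manifold with $\partial Y=\Sigma$. The *Wess–Zumino term* is
$$\mathrm{WZ}(\xi)=\int_Y\Lambda(\tilde\xi)\in\mathbb R/\mathbb Z .$$

Let $X$ be an oriented 3-manifold, let $\tau$ reverse the orientation, and let $E$ be a Q-bundle that is trivial as a complex bundle. Take a unitary connection that is *invariant*, meaning that it commutes with $\Theta$. Write it as $d+A$ in a global orthonormal frame. The *Chern–Simons invariant* is
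$$\mathrm{cs}(E)=\frac1{8\pi^2}\int_X\operatorname{Tr}\Big(A\wedge dA+\tfrac23A^3\Big)\in\mathbb R/\mathbb Z .$$
Neither invariant depends on the choices made (see Section 3).

**Theorem A.** *Let $X$ be a closed oriented 3-manifold, and let $\tau$ reverse the orientation and have finitely many fixed points. If a Q-bundle $E$ has a volume form $\sigma$, then $E$ is trivial as a complex bundle and*
$$e^{2\pi i\,\mathrm{cs}(E)}=\prod_{p\in X^\tau}\phi_\sigma(p).$$

**Theorem B.** *Let $\Sigma$ be a closed connected oriented surface, and let $\tau$ preserve the orientation and have a finite nonempty fixed set.*

1. *Every equivariant map $\xi:\Sigma\to SU(2)$ satisfies*
$$e^{2\pi i\,\mathrm{WZ}(\xi)}=\prod_{p\in\Sigma^\tau}\xi(p).$$
2. *For each $m\ge1$, every Q-bundle of rank $2m$ is isomorphic to some $E_\xi$. The rule $[E_\xi]\mapsto e^{2\pi i\,\mathrm{WZ}(\xi)}$ is a well-defined bijection from the set of isomorphism classes onto $\{\pm1\}$.*

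These contain the two main theorems of De Nittis and Gomi [DG2].

- Theorem B is [DG2, Theorem 1.2]. There "$\xi$ represents $E$" means $E\cong E_\xi$, and the isomorphism with $\mathbb Z_2$ is the product of signs. Connectedness is part of [DG2, Assumption 3.1].
- [DG2, Theorem 1.3] assumes $H^2_{\mathbb Z_2}(X,\mathbb Z(1))=0$. This group classifies line bundles with an antilinear involution covering $\tau$ [K], so the assumption gives every Q-bundle a volume form. The FKMM invariant of $E$ is the class of $\phi_\sigma$ modulo restrictions of maps $u:X\to U(1)$ with $u\circ\tau=\bar u$ [DG1, §3]. Since $\phi_{u\sigma}=u|_{X^\tau}\,\phi_\sigma$, its representatives are exactly the sign functions of volume forms. Theorem A therefore gives [DG2, Theorem 1.3], including independence of the representative.

The same proof gives the following extension. De Nittis and Gomi ask for such an extension in [DG2, §1].

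**Theorem C.** *Let $\tau$ be any smooth orientation-reversing involution of a closed oriented 3-manifold $X$, and let $E$ be a Q-bundle with a volume form $\sigma$. Then $\phi_\sigma$ is constant on each component $C$ of $X^\tau$, and*
$$e^{2\pi i\,\mathrm{cs}(E)}=\prod_C\phi_\sigma(C)^{\chi(C)},$$
*where $\chi$ is the Euler characteristic.*

## 2. Earlier proofs and what is new

**On tori.** Wang, Qi and Zhang [WQZ], following [QHZ], obtained Theorem A for $T^3$. They construct a global frame, express $2\,\mathrm{cs}$ as the degree of the matrix of $\Theta$, and count the preimages of one special value modulo 2. This is the shortest earlier argument known to us. It requires two deformations: one reduces the matrix to $2\times2$ blocks, and the other makes the special value regular. Both must respect the symmetry, which is not verified there.

Freed and Moore [FM, §11] gave a rigorous proof on $T^3$ using Real K-theory. Gawędzki [G] proved the Wess–Zumino formula on $T^2$ using gerbe holonomy, and deduced the formula on $T^3$ from it. Bunk and Szabo [BS] gave a localisation argument based on a Mayer–Vietoris theorem for manifolds with involution.

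**In general.** The only earlier proof we know in full generality is that of [DG2]. It treats the two dimensions separately, and it relies on the classification by the FKMM invariant and on a stable range theorem. In dimension two it uses equivariant homotopy classification, the Polyakov–Wiegmann formula and the central extension of the loop group. In dimension three it uses equivariant clutching along spheres and Chern–Simons theory on manifolds with boundary.

**The present proof** makes two simplifications.

1. To obtain a global frame, one extends over cells using $\pi_kSU(2m)=0$ for $k\le2$. We do this once, equivariantly, between $E$ and an explicit model of the same rank (Lemma 2). After that, no rank reduction, perturbation or classification theorem is needed.
2. A twisted double turns the Wess–Zumino formula into an instance of Theorem A. No theory of either invariant on manifolds with boundary is needed.

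To our knowledge this proof, the doubling reduction and Theorem C are new.

Several ingredients are known. Lemma 2 is a version of the injectivity of the FKMM invariant [FKMM, DG1]. Models like those of Lemma 1 appear in [FM, §11] and [DG2, §2.7]. Lemma 3 appears in [WQZ] and [DG2, §3.3]. We prove all three from scratch.

## 3. Dimension three

We use the following standard facts.

**(a)** $\pi_kSU(n)=0$ for $k\le2$.

**(b)** $X$ has a triangulation for which $\tau$ is simplicial and every simplex mapped to itself is fixed pointwise [I]. Near an isolated fixed point there is a chart $\mathbb R^{\dim X}$ in which $\tau v=-v$.

**(c)** A continuous isomorphism $f:E\to E'$ of Q-bundles can be replaced by a smooth unitary one. Approximate it by a smooth bundle map $f_1$, form $\frac12(f_1+\Theta'f_1\Theta^{-1})$, and take the unitary part of the polar decomposition.

**(d)** On a closed oriented 3-manifold, $\int\Lambda(g)$ is an integer. If $g$ takes values in $SU(2)$, suitably oriented, this integer is $\deg g$. A change of frame by $g$ changes the Chern–Simons integral by $\int\Lambda(g)$. Along a path of connections $\nabla+tb$ with curvatures $R_t$, the derivative of the Chern–Simons integral is $\frac1{4\pi^2}\int\operatorname{Tr}(b\wedge R_t)$. See [F].

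By (d), $\mathrm{WZ}$ is independent of the extension and $\mathrm{cs}$ is independent of the frame. If $\nabla$ and $\nabla+b$ are both invariant, then $\operatorname{Tr}(b\wedge R_t)$ is a real $\tau$-invariant 3-form. Its integral vanishes because $\tau$ reverses the orientation. With (c), this shows that $\mathrm{cs}(E)$ depends only on the isomorphism class of $E$.

**Lemma 1.** *Every function $\phi:X^\tau\to\{\pm1\}$ extends to an equivariant map $\xi:X\to SU(2)$. If $X$ is an oriented 3-manifold, we can arrange that $(-1)^{\deg\xi}=\prod_p\phi(p)$.*

*Proof.* Choose a smooth function $\rho:[0,\infty)\to[0,\pi]$ with $\rho(r)=r$ near $0$, with $\rho'>0$ on $[0,1)$, and with $\rho=\pi$ on $[1,\infty)$. Define
$$\beta:\mathbb R^3\to SU(2),\qquad \beta(v)=-\exp\Big(\rho(|v|)\frac v{|v|}\Big),\qquad\beta(0)=-1.$$
Then $\beta(-v)=\beta(v)^{-1}$. The map $\beta$ is a diffeomorphism from the open unit ball onto $SU(2)\setminus\{1\}$, and it equals $1$ outside that ball.

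Take disjoint charts as in (b) around the points where $\phi=-1$. Put $\xi=\beta$ in these charts, using $\mathbb R^2\subset\mathbb R^3$ if $\dim X=2$, and put $\xi=1$ elsewhere. In dimension three, $-1$ is a regular value of $\xi$ and its preimage is $\phi^{-1}(-1)$. This gives the parity of the degree. ∎

**Lemma 2.** *Let $E$ and $E'$ be Q-bundles of the same rank, with volume forms $\sigma$ and $\sigma'$. If $\phi_\sigma=\phi_{\sigma'}$, then $E\cong E'$.*

*Proof.* Let $P_x$ be the set of unitary maps $E_x\to E'_x$ that carry $\sigma(x)$ to $\sigma'(x)$. These sets form a fibre bundle $P\to X$ with fibre $SU(2m)$. The formula $\iota(f)=\Theta'f\Theta^{-1}$ defines an involution of $P$ covering $\tau$. A section with $f(\tau x)=\iota(f(x))$ is an isomorphism of Q-bundles. We build one on the triangulation in (b).

At a fixed point $p$, let $f(p)$ send a Kramers basis of $E_p$ to one of $E'_p$. Then $\iota(f(p))=f(p)$. Also $f(p)\in P_p$, because the two signs at $p$ agree.

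The remaining simplices come in pairs $\Delta\ne\tau\Delta$, which we take in order of increasing dimension. The bundle $P$ is trivial over $\Delta$, and $\dim\Delta\le3$. By (a), the section already defined on $\partial\Delta$ extends over $\Delta$. Define it on $\tau\Delta$ by $f(\tau x)=\iota(f(x))$. ∎

**Lemma 3.** *Let $X$ be an oriented 3-manifold and let $\tau$ reverse the orientation. For every equivariant $\xi$,*
$$\mathrm{cs}(E_\xi)=\tfrac12\int_X\Lambda(\xi)=\tfrac12\deg\xi\pmod{\mathbb Z}.$$

*Proof.* The lift $\Theta_\xi$ acts on $\mathbb C^{2m}$-valued forms by $s\mapsto\xi^{-1}Q\,\overline{\tau^*s}$. The operator $s\mapsto Q\,\overline{\tau^*s}$ commutes with $d$, so
$$\Theta_\xi\, d\,\Theta_\xi^{-1}=d+a,\qquad a=\xi^{-1}d\xi .$$
Since $\Theta_\xi^2=-1$, conjugation by $\Theta_\xi$ exchanges $d$ and $d+a$. Their midpoint $d+\frac12a$ is therefore invariant. With $A=\frac12a$ and $da=-a^2$,
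$$\frac1{8\pi^2}\operatorname{Tr}\Big(A\wedge dA+\tfrac23A^3\Big)=\frac1{8\pi^2}\Big(-\frac14+\frac1{12}\Big)\operatorname{Tr}a^3=\tfrac12\Lambda(\xi).\qquad∎$$

**Proof of Theorem A.** Extend $\phi_\sigma$ to $\xi$ by Lemma 1. Then $E\cong E_\xi$ by Lemma 2. By Lemma 3,
$$e^{2\pi i\,\mathrm{cs}(E)}=(-1)^{\deg\xi}=\prod_{p}\phi_\sigma(p).\qquad∎$$

## 4. Dimension two

**Proof of Theorem B(1).** Choose $Y$ with $\partial Y=\Sigma$, a collar $\Sigma\times[0,1)\subset Y$, and an extension $\tilde\xi$ with $\tilde\xi(x,t)=\xi(x)$ on the collar. Take two copies $Y_\pm$ of $Y$, reverse the orientation of $Y_-$, and glue them by $\tau$:
$$Z=(Y_+\sqcup Y_-)\big/\big(x_+\sim(\tau x)_-\ \text{ for }x\in\Sigma\big).$$
This is a closed oriented 3-manifold, because $\tau$ preserves the orientation of $\Sigma$. Define
$$T(y_\pm)=y_\mp,\qquad \Xi(y_\pm)=\tilde\xi(y)^{\pm1}.$$

The two collars form a neck $\Sigma\times(-1,1)$, in which $(x,-t)$ stands for $(\tau x,t)_-$ when $t\ge0$. On the neck, $T(x,t)=(\tau x,-t)$. Also $\Xi(x,t)=\xi(x)$ there, because $\xi(\tau x)^{-1}=\xi(x)$. So $T$ and $\Xi$ are well defined and smooth. The involution $T$ reverses the orientation, its fixed set is $\Sigma^\tau\times\{0\}$, and $\Xi\circ T=\Xi^{-1}$.

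Since $\Lambda(g^{-1})=-\Lambda(g)$ and $Y_-$ has the reversed orientation, the two halves contribute equally to $\int_Z\Lambda(\Xi)$. By Lemma 3,
$$\mathrm{WZ}(\xi)=\tfrac12\int_Z\Lambda(\Xi)=\mathrm{cs}(E_\Xi).$$
The standard volume form of $E_\Xi$ has sign function $\xi|_{\Sigma^\tau}$. Theorem A gives the result. ∎

Part (2) follows from part (1) and the classification in [DG1]. We prove it directly, so that no classification theorem is assumed.

**Lemma 4.** *In the setting of Theorem B, fix $p_0\in\Sigma^\tau$. Every Q-bundle $E$ has a volume form whose sign is $+1$ at every fixed point other than $p_0$.*

*Proof.* Put $\sigma(p)=c_p$ at the fixed points. Since $U(1)$ is connected, the procedure of Lemma 2 extends this to an invariant unit section of $\det E$ over the 1-skeleton. Extend it invariantly over the triangles by coning, with one zero in each triangle.

The quotient $\Sigma/\tau$ is a connected surface. Choose a closed disc in it whose interior contains the images of $p_0$ and of the zeros, and which avoids the images of the other fixed points. Its preimage $D$ is a double cover of a disc branched at one point. So $D\cong\{|z|\le1\}$, with $\tau z=-z$. Normalise $\sigma$ outside the interior of $D$. It remains to redefine $\sigma$ inside $D$.

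In a unitary trivialisation over $D$, the involution $\det\Theta$ is $(z,v)\mapsto(-z,\gamma(z)\bar v)$, with $\gamma$ even and $|\gamma|=1$. Let $h$ be a continuous square root of $\gamma$. Then $h$ is even, since $h(-z)/h(z)$ takes values in $\{\pm1\}$ and equals $1$ at $z=0$. Thus $\gamma(z)\overline{h(z)}=h(-z)$, so $h$ is an invariant unit section over $D$.

On $\partial D$ write $\sigma=uh$, so that $u(-z)=\overline{u(z)}$. The winding number of $u$ equals its own negative, hence $u=e^{i\theta}$ for a continuous real function $\theta$. The sum $\theta(z)+\theta(-z)$ is a constant $2\pi k$ with $k\in\mathbb Z$, so $\theta-\pi k$ is odd. The formula
$$\sigma(rz)=(-1)^k e^{ir(\theta(z)-\pi k)}\,h(rz),\qquad |z|=1,\quad 0\le r\le1,$$
gives the required invariant extension. ∎

**Proof of Theorem B(2).** By Lemma 4, every Q-bundle $E$ has a volume form $\sigma$. By Lemmas 1 and 2, $E$ is isomorphic to some $E_\xi$.

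We claim that $\nu(E)=\prod_p\phi_\sigma(p)$ does not depend on $\sigma$. Any other volume form is $u\sigma$, where $u:\Sigma\to U(1)$ and $u\circ\tau=\bar u$. We must show that $\prod_pu(p)=1$. Smoothing $u$ as in (c) does not change its values at the fixed points, so assume that $u$ is smooth.

View $u$ as an equivariant map into the great circle $U(1)\subset SU(2)$. This circle lies in a punctured 2-sphere, which is diffeomorphic to $\mathbb R^2$. So $u$ extends over $Y$ with values in that surface, and $\Lambda$ of the extension vanishes. Thus $\mathrm{WZ}(u)=0$, and part (1) gives $\prod_pu(p)=1$.

Hence $\nu$ is an isomorphism invariant, and $\nu(E_\xi)=e^{2\pi i\,\mathrm{WZ}(\xi)}$ by part (1). It takes both values by Lemma 1. If $E$ and $E'$ have the same rank and $\nu(E)=\nu(E')$, then the volume forms given by Lemma 4 have the same sign function. So $E\cong E'$ by Lemma 2. ∎

## 5. Fixed surfaces

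This section is not needed for Theorems A and B.

**Proof of Theorem C.** Since $\tau$ reverses the orientation, each component of $X^\tau$ is a point or a closed surface. Kramers bases can locally be chosen continuously along $X^\tau$, so $\phi_\sigma$ is locally constant.

Lemma 3 did not use the finiteness of $X^\tau$. In Lemma 2 only the first step changes. Over $X^\tau$, the fixed points of $\iota$ form a bundle with fibre $Sp(m)$. This fibre is connected and simply connected, and $\dim X^\tau\le2$, so the bundle has a section. The rest of that proof is unchanged.

It therefore suffices to extend $\phi_\sigma$ to an equivariant map $\xi$ with
$$\deg\xi\equiv\sum_{C:\ \phi_\sigma(C)=-1}\chi(C)\pmod 2 .$$
Choose disjoint invariant tubular neighbourhoods of the components with sign $-1$, and put $\xi=1$ outside them. Near an isolated point use $\beta$, as in Lemma 1.

Near a surface $C$, the neighbourhood is the normal line bundle $N$, and $\tau$ acts by $-1$ on its fibres. Since $\dim C=2$, the bundle $N$ has a smooth classifying map $g_C:C\to\mathbb{RP}^2$. Thus
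$$N\cong\{(x,v)\in C\times\mathbb R^3: v\in g_C(x)\}.$$
Put $\xi(x,v)=\beta(v)$ on $N$.

Choose $v$ with $0<|v|<1$ such that the line $[v]$ is a regular value of every $g_C$. Then $\beta(v)$ is a regular value of $\xi$. It has one preimage near each isolated point with sign $-1$, and $\#g_C^{-1}([v])$ preimages near each surface $C$ with sign $-1$. Modulo 2,
$$\#g_C^{-1}([v])\equiv w_1(N)^2[C]=w_1(TC)^2[C]\equiv\chi(C).$$
Here $w_1(N)=w_1(TC)$ because $X$ is orientable, and the last step is the identity $w_1^2=w_2$ for closed surfaces. ∎

For example, take $X=\mathbb{RP}^3=SU(2)/\{\pm1\}$, with $\tau[q]=[\bar q]$ and $\xi[q]=q^2$. The fixed set consists of a point with sign $+1$ and a projective plane with sign $-1$. Theorem C gives $\mathrm{cs}(E_\xi)=\frac12$, in agreement with Lemma 3, since $\deg\xi=\pm1$.

## References

[BS] S. Bunk and R. J. Szabo, *Topological insulators and the Kane–Mele invariant: obstruction and localisation theory*, Rev. Math. Phys. 32 (2020); arXiv:1712.02991.

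[DG1] G. De Nittis and K. Gomi, *Classification of "Quaternionic" Bloch-bundles: topological quantum systems of type AII*, Comm. Math. Phys. 339 (2015), 1–55; arXiv:1404.5804.

[DG2] G. De Nittis and K. Gomi, *Differential geometric invariants for time-reversal symmetric Bloch bundles, II: The low-dimensional "quaternionic" case*, Algebr. Geom. Topol. 23 (2023), 2925–2974; arXiv:1809.05155. Numbering follows the arXiv version.

[F] D. S. Freed, *Classical Chern–Simons theory, 1*, Adv. Math. 113 (1995), 237–303.

[FM] D. S. Freed and G. W. Moore, *Twisted equivariant matter*, Ann. Henri Poincaré 14 (2013), 1927–2023; arXiv:1208.5055.

[FKM] L. Fu, C. L. Kane and E. J. Mele, *Topological insulators in three dimensions*, Phys. Rev. Lett. 98 (2007), 106803.

[FKMM] M. Furuta, Y. Kametani, H. Matsue and N. Minami, *Stable-homotopy Seiberg–Witten invariants and Pin bordisms*, preprint, 2000.

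[G] K. Gawędzki, *2d Fu–Kane–Mele invariant as Wess–Zumino action of the sewing matrix*, Lett. Math. Phys. 107 (2017), 733–755; arXiv:1606.05581.

[I] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978), 199–220.

[K] B. Kahn, *Construction de classes de Chern équivariantes pour un fibré vectoriel Réel*, Comm. Algebra 15 (1987), 695–711.

[QHZ] X.-L. Qi, T. L. Hughes and S.-C. Zhang, *Topological field theory of time-reversal invariant insulators*, Phys. Rev. B 78 (2008), 195424.

[WQZ] Z. Wang, X.-L. Qi and S.-C. Zhang, *Equivalent topological invariants of topological insulators*, New J. Phys. 12 (2010), 065007; arXiv:0910.5954.
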